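# The Scaling Exponent of Chaos in Strongly Nonlinear Quartic Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the probability of chaos scales in chains of $N$ quartic oscillators with nearest-neighbor coupling of strength $\beta$ and even power $\lambda\ge6$. An orbit counts as chaotic if its tangent vectors outgrow the linear law of integrable motion within an observation time that may be any large power of $1/\beta$. We prove matching upper and lower bounds: the probability of chaos per site is $\beta^{1+o(1)}$, with or without disorder. The transition therefore lies at the energy density $N^{-\alpha+o(1)}$ with $\alpha=4/(\lambda-4)$. For the quartic–sextic chain this gives $\alpha=2$, in place of the numerical value $1.5$ reported in arXiv:1310.8116.

**A long chain is more likely to be chaotic than a short one, because it has more places for resonances. The exponent that balances length against energy decides whether a spreading wave packet moves towards chaos or away from it. For the fully nonlinear chain, simulations have given two different values. We compute this exponent by showing that isolated resonances do not produce chaos on polynomial time scales, while overlapping pairs of resonances do.**

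## Introduction

The probability of chaos $P_{\rm ch}$ is the fraction of random initial conditions whose measured Lyapunov exponent exceeds a threshold. Pikovsky and Fishman [3] and Basko [4] studied its dependence on the length $N$ in disordered chains with a linear limit. Mulansky [1] considered quartic oscillators with sextic coupling, his model A. For $8\le N\le64$ he found that the transition occurs at the energy density $W_{\rm tr}\sim N^{-1.5}$.

Earlier, Mulansky, Ahnert, Pikovsky and Shepelyansky [2] had reported $P_{\rm ch}\sim N\beta$ for the same model. They explained this by resonant triplets of neighboring oscillators. Their law corresponds to $W_{\rm tr}\sim N^{-2}$ and conflicts with [1]. Both values rest on simulations and heuristic arguments.

The rigorous results known to us do not decide the question. Wayne [6] constructed invariant tori in short-range chains at couplings below a high power of $1/N$. Biasco and Chierchia [5] bounded the complement of the tori by the size of the perturbation, up to logarithms, for generic mechanical systems of fixed dimension. De Roeck and Huveneers [7] used local normal forms to bound energy transport. None of these works bounds the amount of chaos from below.

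Here we prove both bounds, with constants independent of $N$. The triplet picture, and with it the value $\alpha=2$, is due to [2]. Our contribution is its proof, for thresholds low enough to include weak chaos. We use the convexity argument of Nekhoroshev theory [8] and Chirikov's separatrix map [9]. The lower bound is related to Gorodetski's hyperbolic sets of nearly full dimension [10], although our construction is direct.

We first introduce the model, then define $P_{\rm ch}$ and state the result. The proofs follow, and we end with the consequences for spreading.

## Strongly Nonlinear Lattices

We use the rescaled Hamiltonian of [1],

$$H=\sum_{j=1}^N h_j+\beta V,\qquad h_j=\frac{p_j^2}{2}+\frac{\omega_j^2q_j^4}{4},\qquad V=\frac1\lambda\sum_{j=1}^{N-1}(q_{j+1}-q_j)^\lambda ,\tag{1}$$

with even $\lambda\ge6$. Model A is $\lambda=6$. The $\omega_j$ are either all equal to $1$, or independent and uniform in $[1/2,3/2]$. Unit energy per site in (1) corresponds to the energy density

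$$W=\beta^{4/(\lambda-4)}\tag{2}$$

in the chain with unit coupling.

Initially the $q_j,p_j$ are independent centered Gaussians. Their variance $\sigma^2$ is chosen so that the mean energy is $N$, and it stays bounded away from $0$ and $\infty$ as $\beta\to0$. Probabilities include the disorder. In [1] the momenta are then multiplied by a common factor to make the energy exactly $N$. We call this the *corrected ensemble* and treat it as well.

Let $Q$ be the even solution of $Q''=-Q^3$ with minimal period $2\pi$ and $Q(0)>0$. It is a rescaled Jacobi cosine of modulus $1/\sqrt2$, so [12]

$$Q(\theta)=2\sqrt2\sum_{m=1,3,5,\dots}\frac{\cos m\theta}{\cosh(\pi m/2)} .\tag{3}$$

Put $E_0=Q'^2/2+Q^4/4$. We describe site $j$ by its frequency $\Omega_j>0$ and its phase $\theta_j$:

$$q_j=\frac{\Omega_jQ(\theta_j)}{\omega_j},\qquad p_j=\frac{\Omega_j^2Q'(\theta_j)}{\omega_j},\qquad \mu_j:=\frac{dI_j}{d\Omega_j}=\frac{4E_0\Omega_j^2}{\omega_j^2}.\tag{4}$$

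Here $I_j$ is the action, and $dh_j/dI_j=\Omega_j$. The vector field $X_f$ of a Hamiltonian $f$ is

$$\dot\Omega_j=-\mu_j^{-1}\partial_{\theta_j}f,\qquad \dot\theta_j=\mu_j^{-1}\partial_{\Omega_j}f .$$

Write $\ell=\log(1/\beta)$. The initial density of $\Omega_j$ is at most $C\Omega_j^2$, and $\mathbb P(\Omega_j>\ell)\le e^{-\ell^2/C}$.

## Probability of Chaos

Let $\varphi^t$ be the flow of (1). As in the fast Lyapunov indicator [11], we record the largest stretching reached during the run:

$$\mathcal L_T=\frac1T\log\max_{0\le t\le T}\|D\varphi^t\| .$$

The norm is Euclidean in $(q,p)$. As $T\to\infty$, $\mathcal L_T$ tends to the largest Lyapunov exponent wherever that exists.

Uncoupled oscillators already stretch tangent vectors in proportion to $T$, so a threshold must exceed $(\log T)/T$. We define

$$P_{\rm ch}=\mathbb P\Big(\mathcal L_T>\gamma\,\frac{\log T}{T}\Big),\qquad T=\beta^{-s},\quad\gamma>1.$$

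The threshold of [1], which is $20/T$ at $T=10^6$, corresponds to $\gamma\approx1.45$. The time $T$ has to grow as $\beta\to0$, because the resonant motion has time scale $\beta^{-1/2}$.

**Theorem.** *There is an absolute constant $b$ with the following property. Fix an even $\lambda\ge6$, and numbers $s>1/2$, $\gamma\ge1+b/s$ and $\varepsilon>0$. For all sufficiently small $\beta$ and all $N\ge3$,*

$$1-e^{-N\beta^{1+\varepsilon}}-Ne^{-\ell^2/C}\;\le\;P_{\rm ch}\;\le\;1-e^{-N\beta^{1-\varepsilon}} .\tag{5}$$

*Neither $C$ nor the smallness condition on $\beta$ depends on $N$.*

Thus every $\gamma>1$ is allowed once $s$ is large enough. In the locality ansatz $P_{\rm ch}=1-e^{-gN}$ of [1,3,4], the theorem gives $g=\beta^{1+o(1)}$.

**Corollary.** *Let $\alpha=4/(\lambda-4)$ and $W=N^{-\alpha'}$. As $N\to\infty$, $P_{\rm ch}\to1$ if $0<\alpha'<\alpha$, and $P_{\rm ch}\to0$ if $\alpha'>\alpha$. The same holds in the corrected ensemble.*

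In the proofs, $C$ may depend on all fixed parameters, but not on $N$ or $\beta$. The notation $A\lesssim B$ means $A\le C\ell^CB$. The letter $c$ denotes an **absolute** exponent that may change from line to line. In particular, $c$ does not depend on the order $n$ of the normal form below.

## Scaling

### Local normal form

Fix $0<\eta\le1/100$ and a large integer $n$, and put $R=5n+1$. The *window* at site $i$ is $\Lambda=[i-R,i+R]\cap[1,N]$. Its *core* consists of the sites with $|j-i|\le4n$. Let $\Lambda^+$ be the window together with its outer neighbors. Let $h$ and $V_\Lambda$ be the on-site energy and the coupling inside $\Lambda$.

Take reference frequencies $\bar\Omega\in(0,2\ell]^\Lambda$, a number $\delta$ and a subgroup $\mathcal M\subset\mathbb Z^\Lambda$. With $a=\min(1,\min_j\bar\Omega_j)$, assume

$$\beta^{1/2}\le\delta\le a,\qquad \frac{\beta}{a\delta^2}\lesssim\beta^{2\eta},\qquad |k\cdot\bar\Omega|\ge\delta\ \text{ if }k\notin\mathcal M,\ |k|_1\le n\ell^2 .\tag{6}$$

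Put $r=\delta/\ell^3$. For $0<\varsigma\le10$ define complex domains and norms by

$$D_\varsigma=\{|\Omega_j-\bar\Omega_j|<\varsigma r,\ |{\rm Im}\,\theta_j|<\varsigma/10\},\qquad \|X\|_\varsigma=\sup_{D_\varsigma}\max_j\Big(\frac{|X_{\Omega_j}|}{r}+|X_{\theta_j}|\Big).$$

**Lemma 1.** *For small $\beta$ there are a real-analytic canonical map $\Psi$ of the window variables, with $\|\Psi^{\pm1}-{\rm id}\|_7\lesssim\beta^{2\eta}$, and a Hamiltonian $Z=h+Z_1+\dots+Z_n$, with the following properties.*

*(a) $Z_d$ is a sum of terms, each involving at most $d+1$ consecutive sites and only harmonics in $\mathcal M$. We have $\|X_{Z_d}\|_8\lesssim\delta\beta^{2\eta d}$, and $|Z|\lesssim1$ on $D_7$. The term $Z_1$ is the part of $\beta V_\Lambda$ with harmonics $k\in\mathcal M$, $|k|_1\le\ell^2$.*

*(b) On $D_7$, the $j$-th component of $\Psi^{\pm1}$ differs by at most $\beta^{n\eta}$ from a holomorphic function of the sites within distance $n$ of $j$.*

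*(c) Let a solution of the full chain lie in $D_3$, with $\Omega_j\le2\ell$ on $\Lambda^+$. In the new coordinates, its core components obey the equations of $Z$ with error at most $\beta^{n\eta-c}$. The core components of a tangent vector $v$ obey the linearized equations with error at most $\beta^{n\eta-c}\max_{\Lambda^+}|v_j|$, where $v_j$ is measured in $(q_j,p_j)$.*

*Proof.* Truncate $\beta V_\Lambda$ to the harmonics $|k|_1\le\ell^2$ and call the result $F_1$. The error on $D_9$ is at most $e^{-\ell^2/C}$. By (4), $|\partial_{\theta_j}V_\Lambda|\lesssim|\Omega_j|$ and $|\partial_{\Omega_j}V_\Lambda|\lesssim1$. Hence

$$\|X_{F_1}\|_9\lesssim\frac{\beta}{ar}+\frac\beta{a^2}\lesssim\delta\beta^{2\eta}.$$

Let $\Phi_\zeta$ be the time-one map of a Hamiltonian $\sum_{d=1}^n\zeta^d\chi_d$. The coefficient of $\zeta^d$ in $(h+\zeta F_1)\circ\Phi_\zeta$ is $F_d-\Omega\cdot\partial_\theta\chi_d$. For $d\ge2$, $F_d$ is a combination of iterated Poisson brackets of total order $d$. Each bracket is formed from $\chi_1,\dots,\chi_{d-1}$ and one of the functions $F_1$ or $\Omega\cdot\partial_\theta\chi_{d'}$, $d'<d$.

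Let $Z_d$ be the part of $F_d$ with harmonics in $\mathcal M$. Define $\chi_d$ by dividing every other harmonic by ${\rm i}k\cdot\Omega$, so that $\Omega\cdot\partial_\theta\chi_d=F_d-Z_d$. By induction, $F_d$, $Z_d$ and $\chi_d$ have only harmonics $|k|_1\le d\ell^2$. They are sums of terms on at most $d+1$ consecutive sites, since terms with disjoint supports commute. All divisors have modulus at least $\delta/2$ on $D_{10}$.

For a single harmonic $f$, the field of $f/({\rm i}k\cdot\Omega)$ is $X_f/({\rm i}k\cdot\Omega)$ plus an extra $\theta_j$-component of modulus $|(X_f)_{\Omega_j}|/|k\cdot\Omega|^2$. Its norm is therefore at most $C\|X_f\|/\delta$, however different the $\mu_j$ are. The number of harmonics is $\lesssim1$. Cauchy's estimate gives $\|[X,Y]\|\le C\|X\|\|Y\|$ on a slightly smaller domain. Induction on finitely many domains between $D_9$ and $D_8$ now yields

$$\|X_{F_d}\|_8+\|X_{Z_d}\|_8\lesssim\delta\beta^{2\eta d},\qquad\|X_{\chi_d}\|_8\lesssim\beta^{2\eta d}.$$

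For complex $|\zeta|\le\beta^{-\eta}$, the maps $\Phi_\zeta^{\pm1}:D_7\to D_8$ are holomorphic, and $|(h+\zeta F_1)\circ\Phi_\zeta|\lesssim1$. Set $\Psi=\Phi_1^{-1}$. Cauchy's estimate in $\zeta$ gives

$$|(h+\beta V_\Lambda)\circ\Psi^{-1}-Z|\le\beta^{n\eta}\quad\text{on }D_7 .\tag{7}$$

This proves (a). The coefficient of $\zeta^d$ in the $j$-th component of $\Phi_\zeta^{\pm1}$ involves only sites within distance $d$ of $j$. The same estimate in $\zeta$ therefore proves (b).

The rest of the chain exerts a force only on the sites $i\pm R$, which are more than $n$ sites from the core. By (b), this force enters the new core equations with a factor $\beta^{n\eta-c}$. The only other error comes from (7). We have $r^{-1},|\mu_j|^{-1}\le\beta^{-c}$. Taking one or two derivatives, or converting to $(q,p)$, thus costs a factor $\beta^{-c}$. This proves (c). ∎

### Regular orbits

We prove the upper bound in (5). We choose $\eta<\varepsilon/3$, and then $n$ so large that $T^2\beta^{n\eta}$ is smaller than all the absolute powers of $\beta$ that occur.

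**Step 1: cold sites and double resonances.** The first condition on the initial data is

**(G1)** $\beta^{1/3-\eta}\le\Omega_j(0)\le\ell$ for all $j$.

It fails at a given site with probability at most $C\beta^{1-3\eta}$.

Put $a_j=\min(1,\Omega_j(0))$. Let $\delta_i$ be the smallest integer power of two that is at least

$$\beta^{1/2-\eta}\max_j\;a_j^{-1/2}\,\beta^{\eta(|i-j|-R)_+/(2R)} .$$

Under (G1), only the sites with $|i-j|\le R+R/\eta$ matter in this maximum. The definition also gives

$$\delta_j\le2\beta^{-\eta/2}\delta_i\qquad(|i-j|\le R).\tag{8}$$

In the window at $i$, take $\delta=\delta_i$, and let $\bar\Omega$ be a nearest point of $r\mathbb Z^\Lambda$ to $\Omega(0)$. The first two conditions in (6) hold, since $\delta_i\le2\beta^{1/3-\eta/2}$ and $\delta_i^2\ge\beta^{1-2\eta}/a_j$ for $j\in\Lambda$. We require

**(G2)** in each window, the vectors with $|k|_1\le n\ell^2$ and $|k\cdot\bar\Omega|<\delta_i$ span at most a line.

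Suppose that (G1) holds and (G2) fails at $i$. Then there are independent vectors $k,k'$ and a site $j$ at bounded distance from $i$ with

$$|k\cdot\Omega(0)|,\ |k'\cdot\Omega(0)|\le4\beta^{1/2-\eta}a_j^{-1/2}.$$

Restrict $a_j$ to a dyadic interval $[A/2,A]$. The joint density of the frequencies involved is then $\lesssim A^2$. The two inequalities define a set of volume $\lesssim\beta^{1-2\eta}/A$, because $k,k'$ have a nonzero integer $2\times2$ minor. Summing over $A,j,k,k'$ gives a probability $\lesssim\beta^{1-2\eta}$.

Under (G2), Lemma 1 applies with $\mathcal M=\{0\}$ or with $\mathcal M=\mathbb Zk$, where $k$ is primitive. In Steps 2 and 3, $I$ and $\theta$ denote the new coordinates.

**Step 2: the reduced equations.** Call the window *active* if $\mathcal M=\mathbb Zk$ and the support of $k$ both fits into $n+1$ consecutive sites and meets $[i-2n,i+2n]$.

In an inactive window, Lemma 1(a) shows that $Z$ conserves $I_j$ for $|j-i|\le2n$. For $|j-i|\le n$, the velocity $\dot\theta_j$ depends only on these actions.

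In an active window, $k$ is supported in $[i-3n,i+3n]$. Put $\phi=k\cdot\theta$, and write the core actions as $P+uk$ with $P\perp k$. Let $G(P,u,\phi)$ be $Z$ with the actions outside the core frozen at their reference values. By Lemma 1(a), the equations of $Z$ contain the closed system

$$\dot P=0,\qquad\dot u=-G_\phi,\qquad\dot\phi=G_u,\qquad\dot\theta_j=G_{I_j}\quad(|j-i|\le n).\tag{9}$$

The derivatives of $G$ up to third order are at most $\beta^{-c}$ on $D_6$.

Let $\mu_*$ be the smallest reference value of $\mu_j$ on the support of $k$. Lemma 1(a) and Cauchy's estimate give, for $g=G-h$,

$$|g_\phi|\lesssim\mu_*r^2\beta^{2\eta},\qquad|g_u|\lesssim r\beta^{2\eta},\qquad|g_{uu}|\lesssim\beta^{2\eta}/\mu_* .\tag{10}$$

On the other hand, $h_{uu}=\sum_jk_j^2/\mu_j\ge1/(C\mu_*)$. In particular $G_{uu}\ge\beta$.

**Step 3: separatrices.** For fixed $P$, the real part of $D_5$ allows $u$ to range over an interval of length at most $C\mu_*r$. Let $\nabla$ be the gradient in $(u,\phi)$. For small $\rho>0$, call a number $E$ *critical for $P$* if some point of this slice satisfies $|\nabla G|\le\rho$ and $|G-E|\le\rho^2$.

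Divide the $\phi$-circle into $O(1/\rho)$ arcs of length at most $\rho$. Take two points over one arc at which $|\nabla G|\le\rho$. Since $G_{uu}\ge\beta$, they are at most $\beta^{-c}\rho$ apart. By Taylor's formula, their values of $G$ differ by at most $\beta^{-c}\rho^2$. So the critical numbers have measure at most $\beta^{-c}\rho$.

For fixed $\phi$, the inequality $G_{uu}\ge\beta$ implies that a set of values of measure $\tau$ has a preimage in $u$ of measure at most $C\sqrt{\tau/\beta}$. To see this, treat separately the interval where $|G_u|\le\sqrt{\tau\beta}$ and the two remaining monotone branches.

The real part of $D_5$ is a box in the actions, with sides at least $\beta^c$. By Fubini's theorem, the points with a critical value of $G$ fill a fraction at most $\beta^{-c}\sqrt\rho$ of it. Fix $\rho$ as an absolute power of $\beta$ that makes this fraction at most $\beta^2$. We require

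**(G3)** in each active window, the initial value of $G$ is not critical for the initial $P$.

The map $\Psi$ preserves volume, and the initial density is bounded. There are $O(\ell)$ possible values of $\delta$. For each of them, the boxes have bounded overlap and total volume $\lesssim1$. Hence (G3) fails at $i$ with probability $\lesssim\beta^2$.

**Step 4: confinement.** Assume (G1)–(G3). We claim that the original frequencies satisfy

$$|\Omega_i(t)-\Omega_i(0)|\le\beta^{3\eta/4}\delta_i\qquad\text{for all }i\text{ and }t\le T.\tag{11}$$

As long as (11) holds for all $i$, inequality (8) keeps every window in $D_1$. So Lemma 1(c) applies in all windows at once.

In an inactive window, the new action at $i$ drifts by at most $T\beta^{n\eta-c}$. In an active window, the same holds for $P$ and $G$. By (10), the oscillation of $g$ on the slice is $\lesssim\mu_*r^2\beta^{2\eta}$. The oscillation of $h$ on the interval swept out by $u(t)$ therefore obeys the same bound. If this interval has length $U$, convexity gives

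$$U^2/\mu_*\lesssim\mu_*r^2\beta^{2\eta}.$$

Thus the new frequencies move by $\lesssim r\beta^\eta$. Old and new frequencies differ by $\lesssim r\beta^{2\eta}$. In both cases we obtain $|\Omega_i(t)-\Omega_i(0)|\lesssim\beta^\eta\delta_i$. This is strictly better than (11), so (11) persists up to time $T$.

By (G3) and the smallness of the drifts, $|\nabla G|\ge\rho/2$ along the orbit in every active window.

**Step 5: tangent vectors.** Let $v(t)$ be a tangent vector, and put $\bar v_j=\max_{t\le T}|v_j(t)|$. A tilde denotes the corresponding variation of a function of the new coordinates. For the window at $i$, set

$$\Theta=\max_{\Lambda}|v_j(0)|+T\beta^{n\eta}\max_{\Lambda^+}\bar v_j .$$

Suppose that the window is active. Since $P$ and $G$ are first integrals of (9), Lemma 1(c) gives $|\tilde P|+|\tilde G|\le\beta^{-c}\Theta$.

Write $X=(-G_\phi,G_u)$, and decompose

$$\xi:=(\tilde u,\tilde\phi)=\vartheta X+\xi^\perp,\qquad \xi^\perp\perp X .$$

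Because $\tilde G=G_P\cdot\tilde P+\nabla G\cdot\xi^\perp$ and $|\nabla G|\ge\rho/2$, we have $|\xi^\perp|\le\beta^{-c}\Theta$.

Up to the errors in Lemma 1(c), $\dot\xi=DX\,\xi+X_P\tilde P$ and $\dot X=DX\,X$, where $DX$ is the Jacobian in $(u,\phi)$. In the identity

$$|X|^2\dot\vartheta=\dot\xi\cdot X+\xi\cdot\dot X-2\vartheta X\cdot\dot X,$$

the main terms proportional to $\vartheta$ cancel. The remaining error terms are at most $\beta^{n\eta-c}\max_{\Lambda^+}\bar v_j$. Hence $|\dot\vartheta|\le\beta^{-c}\Theta$ and $|\vartheta|\le\beta^{-c}T\Theta$.

For $|j-i|\le n$, the last equation in (9) gives

$$\frac{d\tilde\theta_j}{dt}=\vartheta\,\frac{d}{dt}G_{I_j}+O(\beta^{-c}\Theta).$$

Integrating by parts, we find

$$|\tilde I_j|+|\tilde\theta_j|\le\beta^{-c}T\Theta\qquad(|j-i|\le n).$$

In an inactive window, this bound follows directly from Step 2 and Lemma 1(c).

Lemma 1(b) converts it into $\bar v_i\le\beta^{-c}T\Theta$. We square and sum over $i$. Each site belongs to boundedly many windows, so

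$$\|\bar v\|_2\le\beta^{-c}T\|v(0)\|_2+\beta^{n\eta-c}T^2\|\bar v\|_2 .$$

The last term can be absorbed on the left. Therefore, with an absolute constant $b$,

$$\max_{t\le T}\|D\varphi^t\|\le\beta^{-b}T\le T^\gamma .$$

**Step 6: the probability.** We have shown that chaos requires one of $N$ events. The $i$-th event is the failure of (G1) near $i$, or of (G2) or (G3) at $i$. It depends only on the sites within distance $R+R/\eta$ of $i$, and its probability is at most some $\pi_0\lesssim\beta^{1-3\eta}$.

The Lovász local lemma [13] states the following. If each of $N$ events is independent of all but $D$ of the others and has probability at most $x(1-x)^D$, then with probability at least $(1-x)^N$ none of them occurs. Taking $x=2\pi_0$ proves the upper bound in (5). ∎

### A chaotic triplet

For the lower bound we need orbits that are strongly stretched and yet not rare. We find them in a triplet whose outer sites are much slower than the middle one.

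Let $m$ be odd, and put $m_-=m$ and $m_+=2m+1$. Consider three consecutive sites with $\omega_j=1$ and frequencies $1/m_-,\,1,\,1/m_+$. Their resonances are $k^\pm=e_i-m_\pm e_{i\pm1}$, where $e_j$ are the unit vectors. Put $\phi_\pm=k^\pm\cdot\theta$. The next subsection shows that the slow motion is governed by

$$G_m=\tfrac12\,u\cdot Au+U_{m_-}(\phi_-)+U_{m_+}(\phi_+),\qquad u=(u_-,u_+),$$

where

$$A_{\pm\pm}=\frac{1+m_\pm^4}{4E_0},\qquad A_{+-}=\frac1{4E_0},\qquad U_m(\phi)=\frac1{2\pi\lambda}\int_0^{2\pi}\Big(Q(\phi+m\theta)-\frac{Q(\theta)}m\Big)^\lambda d\theta .$$

**Lemma 2.** *For every $\varepsilon'>0$ there are an odd $m$, a compact set $\mathcal K\subset\mathbb R^2\times\mathbb T^2$ and a constant $C_0$ with the following property. Let $G'$ be any Hamiltonian sufficiently $C^2$-close to $G_m$ on a neighborhood of $\mathcal K$. For every $K\ge2$, there is a set of volume at least $K^{-\varepsilon'}/C_0$ whose orbits reach $\|D\varphi_{G'}^t\|\ge K$ at some time $t\le C_0\log K$, without leaving $\mathcal K$.*

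*Proof.* **Step 1: the potentials.** Expand the $\lambda$-th power in $U_m$ binomially. Since $m$ is odd, only odd powers of $Q(\theta)$ contribute to the first Fourier coefficient of $U_m$. By (3), all powers of $Q$ have nonnegative Fourier coefficients. So all these contributions are nonpositive, and the linear one alone gives

$$\hat U_m(1)\le-\frac{e^{-\pi m/2}}{Cm}.$$

Shifting the phase of the slow oscillator to imaginary part $\pm3/2$ gives $|\hat U_m(l)|\le Ce^{-3|l|m/2}$. It follows that

$$U_{m_\pm}(\pi+x)={\rm const}+\Gamma_\pm f_\pm(x),\qquad f_\pm=\cos x-1+O(e^{-m})\ \text{ in }C^3 .$$

Here $f_\pm$ is even and $f_\pm(0)=0$. For large $m$, the amplitudes $\Gamma_\pm>0$ satisfy $e^{-4m}\le\Gamma_+/\Gamma_-\le e^{-1.4m}$.

Put $x=\phi_--\pi$ and $y=\phi_+-\pi$, and rescale time so that $A_{--}\Gamma_-=1$. The equations become

$$\ddot x=-f_-'(x)-\epsilon_0f_+'(y),\qquad \ddot y-\epsilon_1\ddot x=-\epsilon_2f_+'(y),$$

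with

$$\epsilon_1=\frac1{1+m^4},\qquad\epsilon_0=\epsilon_1\frac{\Gamma_+}{\Gamma_-}\ge e^{-5m},\qquad\epsilon_2=\epsilon_0(1+m_+^4-\epsilon_1)\le e^{-m}.$$

Define $w=(\dot x^2/2+f_-(x))/\epsilon_0$. The quantity

$$\nu^2=(\dot y-\epsilon_1\dot x)^2+2\epsilon_2\big(f_+(y)+\epsilon_1w\big)$$

is an affine function of $G_m$, and so it is conserved. Where $\dot x>0$ and $\dot y-\epsilon_1\dot x>0$, we use $x$ as the independent variable:

$$\frac{dw}{dx}=-f_+'(y),\qquad\frac{dy}{dx}=\epsilon_1+\frac{\sqrt{\nu^2-2\epsilon_2(f_+(y)+\epsilon_1w)}}{\dot x},\qquad \dot x=\sqrt{2\epsilon_0w-2f_-(x)} .\tag{12}$$

**Step 2: the return map.** Fix $\nu_0\ge1000$ with $\log200/\log(\nu_0/3)\le\varepsilon'$, and let $\nu\in[\nu_0,\nu_0+1]$. Define

$$M_\pm(\psi)=2\int_{\pm t>0}\frac{\sin(\psi+\nu t)}{\cosh t}\,dt .$$

Then $M_++M_-=B\sin\psi$, where $B=2\pi/\cosh(\pi\nu/2)$. On the sections $x\in\pi+2\pi\mathbb Z$ we use the coordinates $\psi=y$ and $J=(w-M_-(y))/B$.

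We claim that the map $(J,\psi)\mapsto(J_1,\psi_1)$ from $x=\pi$ to $x=3\pi$ is defined on the rectangle $\Sigma=[1,2]\times[-\pi/6,\pi/6]$. We also claim that, as $m\to\infty$, it satisfies uniformly

$$\begin{aligned}J_1&=J+\sin\psi+o(1),\\ \tilde J_1&=\tilde J+\tilde\psi\cos\psi+o(1),\\ \tilde\psi_1&=\tilde\psi-\nu\,\frac{\tilde J+\tilde\psi\cos\psi}{J+\sin\psi}+o(1)\end{aligned}\tag{13}$$

for unit variations $(\tilde J,\tilde\psi)$.

To prove this, fix a small $\tau>0$. On $[\pi,2\pi-\tau]$ and $[2\pi+\tau,3\pi]$, system (12) converges in $C^1$ to

$$\frac{dw}{dx}=\sin y,\qquad \frac{dy}{dx}=\frac{\nu}{2|\sin(x/2)|}.$$

Along this limit $\tilde y$ is constant. In terms of the separatrix time, $dx=2\,dt/\cosh t$. So $w$ gains $M_+(\psi)+O(\tau)$ on the first interval and $M_-(\psi_1)+O(\tau)$ on the second. Likewise, $\tilde w$ gains $(M_+'(\psi)+O(\tau))\tilde y$ and $(M_-'(\psi_1)+O(\tau))\tilde y$.

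On the middle interval $|x-2\pi|\le\tau$ we have $|dw/dx|\le2$. Hence

$$w=w_*+O(\tau)+o(1),\qquad w_*=B(J+\sin\psi)\ge B/2 .$$

In particular $\dot x>0$, and the orbit passes the saddle. On this interval,

$$\dot x^2=2\epsilon_0w+(x-2\pi)^2\big(1+O(\tau^2)+o(1)\big).$$

Consequently

$$\int\frac{dx}{\dot x}\le Cm,\qquad\int\frac{\epsilon_0\,dx}{\dot x^3}=\frac1{w_*}+O(\tau)+o(1).$$

The linearization of (12) is

$$\frac{d\tilde w}{dx}=-f_+''(y)\tilde y,\qquad\frac{d\tilde y}{dx}=-(\nu+o(1))\frac{\epsilon_0}{\dot x^3}\,\tilde w+O\Big(\frac{\epsilon_2}{\dot x}\Big)(|\tilde w|+|\tilde y|).$$

Since $m\epsilon_2\to0$, Gronwall's inequality bounds the variations uniformly. Across the middle interval, $\tilde w$ changes by $O(\tau)$, and $\tilde y$ changes by $-\nu\tilde w/w_*+O(\tau)+o(1)$. Composing the three intervals, and letting $m\to\infty$ and then $\tau\to0$, proves (13).

Now fix $m$ so that the errors in (13) are below $10^{-3}$. The orbits from $\Sigma$ stay in a compact set until they return, have bounded return times, and cross the sections transversally. For a Hamiltonian $G'$ close to $G_m$, define $\nu$ by the value of $G'$, and keep the formulas for $w$ and $J$ as functions on phase space. Its return map is $C^1$-close to that of $G_m$. So it satisfies (13) with errors below $2\cdot10^{-3}$.

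**Step 3: counting.** Call a curve *admissible* if it is a graph over $\psi\in[-\pi/6,\pi/6]$, modulo $2\pi$, with $J\in[1,2]$ and slope at most $1/10$ in modulus.

Along such a curve, $dJ_1/d\psi\in[0.7,1.2]$, and $J_1\in[0.99,2.01]$ at $\psi=0$. Hence $J_1\in[1,2]$ on a $\psi$-interval of length at least $1/4$. On that interval,

$$\nu/3\le|d\psi_1/d\psi|\le2\nu .$$

The image therefore has slope at most $3.6/\nu<1/10$, and it covers a $\psi_1$-interval of length at least $\nu/12$. It contains at least $\nu/(24\pi)-2\ge\nu/100$ admissible curves.

Start from a segment $J={\rm const}$. After $l$ returns, at least $(\nu/100)^l$ disjoint subsegments have been mapped onto admissible curves. Each has length at least $(2\nu)^{-l}$, so their total length is at least $200^{-l}$. On all of them, the derivative of the $l$-th return map is at least $(\nu_0/3)^l$.

Integrate over $J$, over $\nu$ and over a short piece of the flow. This gives a set of volume at least $200^{-l}/C$. Projection onto the section along the flow is bounded, so on this set $\|D\varphi^t_{G'}\|\ge(\nu_0/3)^l/C$ at some time $t\le Cl$. Choosing the least $l\ge1$ for which this bound is at least $K$ proves the lemma. ∎

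### Triplets in the chain

We now prove the lower bound in (5). Put $K=\beta^{-c_1}T^\gamma$, where $c_1$ is a large absolute constant. Choose $\varepsilon'$ with $K^{-\varepsilon'}\ge\beta^{\varepsilon/2}$, and take $m$ and $C_0$ from Lemma 2. Next we choose a small $\tau>0$, and only then the order $n$. We set $\eta=1/100$ and $\delta=\beta^{1/2-\eta}$.

Consider a window with center $2\le i\le N-1$. Require $|\omega_j-1|\le\tau$ for $|j-i|\le1$, which has probability at least $1/C$. Take reference frequencies

$$\bar\Omega_i\in[1,1+\tau]\cap r\mathbb Z,\qquad\bar\Omega_{i\pm1}=\bar\Omega_i/m_\pm,\qquad\bar\Omega_j\in[1,2]\cap r\mathbb Z\quad(|j-i|\ge2).$$

We call the coordinates other than $i\pm1$ *free*. Let $\mathcal M=\mathbb Zk^-+\mathbb Zk^+$.

The numbers $m_\pm$ are coprime. So for $k\notin\mathcal M$, the product $k\cdot\bar\Omega$ is a nonzero linear form in the free coordinates, with coefficients in $(m_-m_+)^{-1}\mathbb Z$. It is smaller than $\delta$ in modulus for a fraction $O(\delta)$ of the reference points. Hence (6) holds for at least half of them.

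For each such point, parametrize the new actions by

$$I=I(\Omega^*)+\sqrt\beta\,(u_-k^-+u_+k^+).\tag{14}$$

Here $k^\pm\cdot\Omega^*=0$, and the free coordinates of $\Omega^*$ lie within $r/4$ of those of $\bar\Omega$.

The parametrization is injective. Indeed, two representations of one point would give

$$(I(\Omega^*)-I(\Omega^{**}))\cdot(\Omega^*-\Omega^{**})=0,$$

which forces $\Omega^*=\Omega^{**}$ by strict monotonicity. The same argument applied to differentials shows that its Jacobian is at least $\beta/C$.

In the slow time $\sqrt\beta\,t$, the flow of $Z$ fixes $\Omega^*$ and moves $(u,\phi)$ with the Hamiltonian $G'=Z/\beta+{\rm const}$. By Lemma 1(a), these equations involve only core actions. We compare $G'$ with $G_m$ on compact sets.

- The term $h$ has no linear part in $u$. It gives $\frac12u\cdot Au+O(\tau)+o(1)$.
- The term $Z_1$ gives the two potentials $U_{m_\pm}$, up to a constant and $O(\tau)+o(1)$.
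- For $d\ge2$, we have $|\partial_\phi Z_d|/\beta\lesssim r\delta\beta^{4\eta-1}\le\beta^{2\eta}$ and $|\partial_uZ_d|/\beta\lesssim\delta\beta^{4\eta-1/2}=\beta^{3\eta}$.

Since $\sqrt\beta\ll r$, Cauchy's estimate gives the same bounds for further derivatives. So Lemma 2 applies to $G'$ when $\tau$ and $\beta$ are small.

Call the window *seeded* if its initial $(u,\phi)$ lies in the set provided by Lemma 2. This event depends only on the sites in the window.

Different reference points give disjoint sets of initial data, because $\Psi$ and the $u$-term in (14) move frequencies by $o(r)$. The map $\Psi$ preserves volume, and the map $\theta\mapsto(\phi_-,\phi_+)$ preserves normalized Haar measure. The Gaussian density is bounded below on the region in question. Therefore

$$\mathbb P(\text{seeded})\ge\beta K^{-\varepsilon'}/C\ge\beta^{1+\varepsilon/2}/C .\tag{15}$$

Suppose that one window is seeded and that $\Omega_j(0)\le\ell$ throughout the chain. Put $T_1=C_0\beta^{-1/2}\log K$, which is less than $T$. While all frequencies are below $2\ell$, we have $|\dot h_j|\lesssim\beta$. Up to time $T_1$ they therefore remain below $2\ell$, and those in the window move by $\lesssim\sqrt\beta\ll r$. So Lemma 1(c) applies, whatever resonances occur elsewhere.

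Assume, for a contradiction, that $\|D\varphi^t\|\le T^\gamma$ for all $t\le T$. Choose a unit variation of $(u,\phi)$ that $G'$ stretches by at least $K$. Lift it to a tangent vector of the chain with $\tilde\Omega^*=0$ and norm at most $\beta^{-c}$.

By Lemma 1(c), the true $(u,\phi)$ and its variation obey the equations of $G'$ with errors at most $\beta^{n\eta-c}T^\gamma$. Over the slow time $C_0\log K$, Gronwall's inequality amplifies these errors by at most $\beta^{-c}K^{C_1}$. The constant $C_1$ depends on $m$ and $C_0$, but not on $n$. For large $n$ the total error thus tends to zero.

The true variation of $(u,\phi)$ then reaches $K/2$. But our assumption bounds it by $\beta^{-c}T^\gamma$. This is a contradiction if $c_1$ is large enough, so the orbit is chaotic.

There are at least $N/C$ disjoint windows, and they are seeded independently. By (15), the probability that none is seeded is at most $e^{-N\beta^{1+\varepsilon}}$. The probability that some initial frequency exceeds $\ell$ is at most $Ne^{-\ell^2/C}$. This completes the proof of the theorem. ∎

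### The transition point

For $W=N^{-\alpha'}$, relation (2) gives $N\beta=N^{1-\alpha'/\alpha}$. The corollary for the Gaussian ensemble follows from (5) by taking $\varepsilon$ small.

In the corrected ensemble, given the positions and the disorder, the momenta are uniform on a sphere $|p|^2=\varrho$. The variable $\varrho$ has mean $N\sigma^2$ and variance $O(N)$. Draws with $\varrho\le0$ have probability $O(1/N)$ and may be treated arbitrarily.

Let $\mathsf f_N$ be the density of a sum of $N$ squared Gaussians of variance $\sigma^2$. Relative to the Gaussian law, any $N'\le2N/3$ of the corrected momenta have the density

$$\frac{\mathsf f_{N-N'}(\varrho-\sum p_j^2)}{\mathsf f_N(\varrho)} .$$

The numerator is at most $C/\sqrt N$. If $|\varrho-N\sigma^2|\le Y\sqrt N$ and $N$ is large, the denominator is at least $1/(C_Y\sqrt N)$. By Chebyshev's inequality, every event $\mathcal E$ involving at most $2N/3$ momenta satisfies

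$$\mathbb P_{\rm corr}(\mathcal E)\le C_Y\,\mathbb P(\mathcal E)+C/Y^2 .$$

So such events have vanishing probability in the corrected ensemble whenever they do in the Gaussian one.

For the upper bound, apply this to the union of the exceptional events in each half of the chain. For the lower bound, apply it to the absence of a seeded window in the left half, and to the occurrence of $\Omega_j>\ell$ in each half. This proves the corollary. ∎

## Implications for Spreading

In [1], a packet of total energy $E$ on $L$ sites is modeled by an isolated chain with $N=L$ and $W=E/L$. For this chain,

$$N\beta=E^{(\lambda-4)/4}\,L^{(8-\lambda)/4}.$$

For model A, the probability of chaos tends to one as $L\to\infty$. This proves the qualitative claim of [1] for the isolated chain, with scaling variable $L^{1/2}$ at fixed $E$. The chaos is nevertheless seeded sparsely: a given window is exceptional only with probability $L^{-1/2+o(1)}$.

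For $\lambda\ge10$ the opposite happens, and

$$P_{\rm ch}=L^{(8-\lambda)/4+o(1)}\to0 .$$

These chains have the same anharmonic on-site potential as model A. So anharmonicity of the sites, which distinguishes the two models in [1], does not decide whether dilution favors chaos. For quartic sites the dividing line is $\lambda=8$, and our bounds leave that marginal case open.

These statements concern random states of an isolated chain. We do not prove that a packet spreading from a few sites follows this ensemble.

## Conclusions

For quartic chains with any even coupling power $\lambda\ge6$, we have proved that the probability of chaos per site is $\beta^{1+o(1)}$. The transition exponent is $4/(\lambda-4)$, independently of the disorder and of the observation time and threshold within the stated range. For model A this establishes the triplet law proposed in [2], and it shows that the value $1.5$ of [1] is not the limiting exponent for this criterion. The theorem is asymptotic and does not dispute the data collapse at $N\le64$.

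Like the simulations, the result concerns finite times. The upper bound also holds for the exponent measured at the final time $T$, whereas the lower bound uses the running maximum in $\mathcal L_T$. We do not prove that the infinite-time exponent is positive on a set of positive measure, and we do not treat harmonic on-site potentials.
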